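\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notationconv}[theorem]{Notation/Convention}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\aff}{\mathbb A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gp}{\mathfrak p}
\newcommand{\bu}{\bullet}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
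\newcommand{\dra}{\dashrightarrow}
\newcommand{\gquot}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Double quadrics and the first flip]{Double quadrics and the first flip of the period map for quartic $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laza and O'Grady matched the arithmetic strata of codimension $1$ and $2$ in the period space of quartic $K3$ surfaces with two points and a curve in the GIT moduli space. We give a short proof of their result, which also identifies all the Hassett--Keel--Looijenga models $\cF(\beta)$ with $1/3<\beta\le1$. Double quadrics are cut out by cubic equations. As a consequence, apart from one weighted blow up, these models are GIT quotients of a single smooth projective variety, and only one $1$-parameter subgroup has to be examined. We use neither Shah's classification of semistable quartics nor $K$-stability.
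\end{abstract}
\maketitle

\section{Introduction}
The moduli space of polarized $K3$ surfaces of degree $4$ has two classical projective models: the GIT quotient $\gM:=|\cO_{\PP^3}(4)|\gquot\SL(4)$, and the Baily--Borel compactification $\cF^*$ of the period space $\cF$. They are related by the birational period map $\gp\colon\gM\dra\cF^*$. In degree $2$ the analogous map is resolved by one blow up (Shah~\cite{Sha80}), and Looijenga~\cite{Loo03} explained how such modifications are governed by a hyperplane arrangement in the period domain. For quartics the arrangement lies over the hyperelliptic and unigonal divisors $H_h,H_u\subset\cF$. For $k=1,2,3$, let $Z^k\subset\cF$ be the locus over which at least $k$ of its sheets meet.

Laza and O'Grady~\cite{LO19} proposed to factor $\gp$ through the models
\[
\cF(\beta):=\Proj R(\cF,\lambda+\beta\Delta),\qquad \Delta:=(H_h+H_u)/2,\qquad \beta\in[0,1]\cap\QQ,
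\]
where $\lambda$ is the Hodge class. In~\cite{LO18} they assigned a locus in $\gM$ to each predicted center in $\cF$. Their main result (Section~5 of that paper) is that the assignment is correct for the first two centers. The divisor $Z^1=H_h\cup H_u$ corresponds to the points $\omega$ and $\upsilon$ which represent a double smooth quadric and the tangent developable of a twisted cubic. The locus $Z^2$ corresponds to the curve $W_1$ of pairs of quadrics tangent along a smooth conic. Their argument uses Shah's analysis of degenerations of quartics~\cite{Sha81}, the divisor class computations of~\cite{LO19}, and a study of all arcs through the exceptional divisors. For $Z^2$ some details are omitted, and the flipped space is only expected to be one of the $\cF(\beta)$. The entire prediction, including six further flips, was later proved by Ascher, DeVleming and Liu~\cite{ADL23}. They use $K$-moduli spaces of log Fano pairs, together with~\cite{Sha81} and the hyperelliptic case~\cite{LO21}.

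Here we prove the matching for $Z^1$ and $Z^2$ from standard facts on $K3$ surfaces and GIT. Let $\gM_u$, $\gM_h$, $\gM_c$ be the GIT moduli spaces of unigonal $K3$'s, of double covers of a smooth quadric, and of double covers of a quadric cone whose branch curve misses the vertex (see \S\ref{ss:three}). For $\bu\in\{u,h,c\}$, let $\gp_\bu\colon\gM_\bu\dra\cF^*$ be the period map, and let $\gM^I_\bu\subset\gM_\bu$ be the set of points represented by $K3$ surfaces. Let $\wt\gM\to\gM$ be the Kirwan blow up of $\omega$, followed by the blow up of $\upsilon$ with weights $(2,3)$ (see \S\ref{ss:blow}).

\begin{theorem}\label{thm:main}
The ring $R(\cF,\lambda+\beta\Delta)$ is finitely generated for rational $\beta\in(1/3,1]$, and the following hold.
\begin{enumerate}
\item The period map identifies $\gM$ with $\cF(1)$, and $\wt\gM$ with $\cF(\beta)$ for $1/2<\beta<1$. The exceptional divisors over $\upsilon$ and $\omega$ are $\gM_u$ and $\gM_h$. They are the strict transforms of $H_u$ and $H_h$.
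\item For $1/3<\beta<1/2$ the model $\cF(\beta)$ is a fixed variety $\gM'$. There are morphisms $\wt\gM\to\cF(1/2)\leftarrow\gM'$ which are isomorphisms outside one point of $\cF(1/2)$. Their fibers over that point are the strict transform $\wt W_1\cong\PP^1$ of $W_1$, and the strict transform of $Z^2$, which is $\gM_c$.
\item The normalized graph $\wh\gM$ of $\wt\gM\dra\gM'$ is the blow up of $\wt W_1$ with weights $(2,3,4)$. Its exceptional divisor is $\wt W_1\times\gM_c$, and it maps to $\wt\gM$ and $\gM'$ by the two projections.
\item The period map of $\wt\gM$ (for $\bu=u,h$) or of $\gM'$ (for $\bu=c$) is regular at a point of $\gM_\bu$ if and only if $\gp_\bu$ is, and then they have the same value. The same holds for the period map of $\wh\gM$ along each $\{w\}\times\gM_c$. Moreover $\gp_u$ is regular everywhere, so the period map is regular in a neighborhood of $\gM_u$.
\item The set where $\gp_\bu$ is regular with values in $\cF$ is $\gM_\bu^I$. It is mapped isomorphically onto $H_u$, $H_h\setminus Z^2$, $Z^2\setminus Z^3$ for $\bu=u,h,c$ respectively.
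\end{enumerate}
\end{theorem}
\[
\xymatrix@R=.15in{
&&\wh\gM\ar[dl]\ar[dr]&\\
\gM&\wt\gM\ar[l]\ar[dr]\ar@{-->}[rr]&&\gM'\ar[dl]\\
&&\cF(1/2)&}
\]

The proof rests on two observations. First, a modular form of weight $m$ gives an invariant of quartics of degree $m$, which vanishes to order at least $m/2$ at $\upsilon$ and $\omega$. The term of order $m/2$ is the restriction of the form to $H_u$ or $H_h$. Since this is a polynomial identity, it suffices to check it on a general degeneration. In Section~\ref{sec:periods} we deduce the regularity statements from this identity and its analogue for cones. In Section~\ref{sec:one} we deduce that the sections of $m(\lambda+\beta\Delta)$ are the invariants of degree $m$ which vanish to order $mt$ at the two points, where $t=(1-\beta)/2$.

Secondly, vanishing at $\omega$ means vanishing along the variety of double quadrics, and that variety is cut out by cubics. Let $E$ be the exceptional divisor of its blow up, and $\eta$ the hyperplane class. Then $\eta-tE$ is ample for all $0<t<1/3$, which is exactly the range $1/3<\beta<1$. Thus the flip is an ordinary variation of GIT quotients, and there is nothing to glue or to contract by hand. We describe it in Section~\ref{sec:half}, and we conclude in Section~\ref{sec:ident}. The flips with $\beta\le 1/3$, which are conjectural in~\cite{LO18}, are not treated.

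Several ingredients come from earlier work. The blow ups, their weights and the spaces $\gM_\bu$ are those of~\cite{Sha81,Kir85,LO18}, and the class $\eta-tE$ is used in~\cite{LO18} for small $t$. The comparison of modular forms with invariants goes back to Igusa~\cite{Igu67}. For plane quartics, the order of vanishing along double conics was used in this way by Cl\'ery, Faber and van der Geer~\cite{CFG20}. Lemma~\ref{lmm:igusa}(2) is known, see~\cite{Sha80} and~\cite[\S7.2]{OO21}. The cubic equations are Hilbert's, and for binary forms Abdesselam and Chipalkatti~\cite{AC14} proved that they give the reduced scheme structure. On $E$, our variation of GIT is the beginning of the one for $(2,4)$ complete intersections in~\cite{LO21}, which follows~\cite{Ben14,CJL14}. The introduction of~\cite{LO21} remarks, crediting Benoist, that a GIT approach to quartics should be feasible. The local description of the flip follows Thaddeus~\cite[\S1]{Tha96}.

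\begin{notationconv}
We work over $\CC$, and $K3$ surfaces may have ADE singularities. Exceptional loci carry the reduced structure. The letter $m$ denotes a sufficiently divisible positive integer. We let $G:=\SL(4)$ and $S_d:=\CC[x_0,\dots,x_3]_d$. We let $V(n)$ be the $\SL(2)$-module of binary forms of degree $n$, and
\[
q_a:=x_0^2+x_1^2+x_2^2+ax_3^2 .
\]
\end{notationconv}

\section{Periods of degenerating quartics}\label{sec:periods}
\subsection{The period space and its strata}\label{ss:strata}
Let $\Lambda=U^2\oplus E_8^2\oplus\langle-4\rangle$, and let $\cD$ be its Type IV domain, so that $\cF=\Ort^+(\Lambda)\backslash\cD$. A \emph{sheet} is a divisor $v^\perp\cap\cD$, where $v\in\Lambda$, $v^2=-4$ and $(v,\Lambda)\subset2\ZZ$. We will use the following known facts.
\begin{enumerate}
\item[(a)] The points of $\cF$ correspond bijectively to polarized $K3$ surfaces $(X,L)$ of degree $4$, periods vary holomorphically in flat families, and $\gp$ is birational (see~\cite{Huy16}). The variety $\cF$ is normal and $\QQ$-factorial, $\cF^*=\Proj R(\cF,\lambda)$, and $\dim(\cF^*\setminus\cF)=1$ \cite{BB66}.
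\item[(b)] The period of $(X,L)$ lies outside $Z^1$ if and only if $(X,L)$ is a quartic. It lies in $H_h$ if and only if $|L|$ makes $X$ a double cover of an irreducible quadric, branched over a quartic section. It lies in $H_u$ if and only if $X$ is a Weierstrass fibration with section $A$ and fiber $B$, and $L=A+3B$ \cite{May72,SD74}.
\item[(c)] A period in $H_h$ lies in $Z^2$ if and only if the quadric is a cone. It lies in $Z^3$ if and only if, in addition, the branch curve contains the vertex. (See~\cite[\S2.2]{LO21}, where codimensions are counted inside $H_h$.)
\end{enumerate}
A vector $v$ defining a sheet through the period of $(X,L)$ is an algebraic class on the minimal resolution, and it is congruent to $L$ modulo $2$ because $\Lambda^\vee/\Lambda\cong\ZZ/4$. If $v'\ne\pm v$ is another one, then $(\frac{L+v}2,\frac{L+v'}2)=1+\frac14(v,v')$ is an integer, while $|(v,v')|<4$ by the Hodge index theorem. Hence distinct sheets through a point are orthogonal, and in particular independent. In the unigonal case we may take $v=B-A$. Then $v'$ would be orthogonal to $B$, which is impossible because $(L,B)$ is odd. Thus $H_u$ does not meet $Z^2$, and therefore it is normal.

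\subsection{Moduli of unigonal and hyperelliptic $K3$ surfaces}\label{ss:three}
For $\bu\in\{u,h,c\}$ we define a representation $V_\bu$ of a reductive group $G_\bu$, and a polarized surface $X_\xi$ for each $\xi\in V_\bu$.
\begin{enumerate}
\item[($u$)] $V_u:=V(8)\oplus V(12)$ and $G_u:=\SL(2)$. For $\xi=(\xi_2,\xi_3)$, the surface $X_\xi$ is the Weierstrass fibration $y^2=x^3+\xi_2(w)x+\xi_3(w)$ over $\PP^1$.
\item[($h$)] $V_h\subset S_4$ is the space of harmonic quartics, so that $S_4=q_1S_2\oplus V_h$, and $G_h:=\Ort(q_1)$. For $\xi=\xi_1$, the surface $X_\xi\subset\PP(1,1,1,1,2)$ is given by $q_1=0$, $z^2=\xi_1$.
\item[($c$)] $V_c\cong V(4)\oplus V(6)\oplus V(8)$ is the space of triples $\xi=(\xi_2,\xi_3,\xi_4)$, where $\xi_i$ is a harmonic form of degree $i$ in $x_0,x_1,x_2$, and $G_c:=\SO(3)$. The surface $X_\xi$ is given by $q_0=0$, $z^2=g_\xi$, where
\[
g_\xi:=x_3^4+\xi_2x_3^2+\xi_3x_3+\xi_4 .
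\]
\end{enumerate}
Give $\xi_i$ weight $i$, and write $\tau\cdot\xi$ for the corresponding action of $\tau\in\CC^*$. We let
\[
C_\bu:=V_\bu\gquot G_\bu,\qquad \gM_\bu:=(C_\bu\setminus\{0\})/\CC^*=\Proj\CC[V_\bu]^{G_\bu}.
\]
By (b) and (c), the periods of those $X_\xi$ which are $K3$ surfaces fill out $H_u$, $H_h\setminus Z^2$ and $Z^2\setminus Z^3$ respectively. (In the last case, remove the term in $x_3^3$ by translating $x_3$.)

\begin{lemma}\label{lmm:codim}
In each of $S_4$, $V_u$, $V_h$, $V_c$, the points which do not give a $K3$ surface form a subset of codimension at least $2$.
\end{lemma}
\begin{proof}
The surface $X_\xi$ is always smooth along $A$ if $\bu=u$, and it has two nodes over the vertex if $\bu=c$. Apart from this, we must look at a hypersurface in a smooth variety of dimension $n$: the quartic ($n=3$), or the branch curve ($n=2$). A singularity at a given point imposes $n+1$ independent affine linear conditions, and a degenerate Hessian imposes one more condition. (For $u$ and $c$ it is enough to vary the last two $\xi_i$.) Hence only nodes occur outside codimension $2$.
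\end{proof}

\subsection{Modular forms and invariants}
A section $\Phi$ of $m\lambda$ assigns a number $\Phi(X,\sigma)$ to a polarized $K3$ surface with a nonzero $2$-form, and $\Phi(X,\tau\sigma)=\tau^{-m}\Phi(X,\sigma)$. It is a holomorphic function of the period vector $[\sigma]\in\Lambda\otimes\CC$. A section over all of $\cF$ is a \emph{modular form of weight $m$}.

A $K3$ surface $X_f=\{f=0\}$, with $f\in S_4$, carries the Poincar\'e residue form $\sigma_f$, and $\sigma_{\tau f}=\tau^{-1}\sigma_f$. We let
\[
I_\Phi(f):=\Phi(X_f,\sigma_f).
\]
In the same way, the equations of a $K3$ surface $X_\xi$ give a residue form $\sigma_\xi$. We reserve the right to multiply it by a constant depending only on $\bu$.

\begin{lemma}\label{lmm:igusa}
\begin{enumerate}
\item The map $\Phi\mapsto I_\Phi$ identifies $H^0(\cF\setminus Z^1,m\lambda)$ with the space $\CC[S_4]^G_m$ of invariants of degree $m$.
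\item The map $\gp_u$ identifies $\gM_u$ with the normalization of the closure of $H_u$ in $\cF^*$. In particular it is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $I_\Phi$ is invariant and homogeneous of degree $m$. It is holomorphic outside codimension $2$ by Lemma~\ref{lmm:codim}, hence it is a polynomial. Conversely, since $\gp$ is birational, an invariant of degree $m$ is $I_\Phi$ for a unique rational section $\Phi$. If $\Phi$ had a pole on the normal variety $\cF\setminus Z^1$, then $1/\Phi$ would be regular and zero at some point of it. That point is the period of some $X_f$, and $I_\Phi$ would have a pole at $f$.

(2) The variety $H_u$ is normal, and each of its points is the period of some $X_\xi$. The map $\gM_u\dra H_u$ is birational by (a) and the uniqueness of Weierstrass equations. So the same argument identifies $H^0(H_u,m\lambda)$ with the invariants of weight $m/2$ on $V_u$. These sections extend to the normalization of the closure of $H_u$, because the boundary has dimension at most $1$. The statement follows, since $\lambda$ is ample there.
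\end{proof}

\subsection{Three degenerations}\label{ss:deg}
View $\PP^3$ as the space of binary cubics $x_0z^3+3x_1z^2+3x_2z+x_3$. The discriminant $\delta\in S_4$ defines the tangent developable of the twisted cubic $T$ of perfect cubes. As $\SL(2)$-modules,
\[
S_4=V(0)\oplus V(4)\oplus V(6)\oplus V(8)\oplus V(12),\qquad \mathfrak{gl}(4)=V(0)\oplus V(2)\oplus V(4)\oplus V(6).
\]
The stabilizer of $[\delta]$ in $\PGL(4)$ preserves the singular curve $T$, so it is $\PGL(2)$. Hence
\begin{equation}\label{eq:transv}
S_4=\mathfrak{gl}(4)\delta\oplus V(8)\oplus V(12).
\end{equation}

Write a monic cubic as $(z-w)^3-3x(z-w)+2y$. Then $(w,x,y)$ are coordinates on the chart $x_0=1$, the curve $T$ is $x=y=0$, and we may scale $\delta$ to be $x^3-y^2$. Give $w,x,y$ weights $0,2,3$. The lowest weight in a function is the order of vanishing of its pull-back to $(\PP^1)^3$, the space of ordered roots, along the small diagonal. So the weights define an $\SL(2)$-invariant filtration of $\cO_{\PP^3}$. The spectrum of the associated graded algebra is the quotient of the normal bundle of the diagonal by the symmetric group. This is the total space of $\cO_{\PP^1}(4)\oplus\cO_{\PP^1}(6)$, with fiber coordinates $x,y$.

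The highest weight vectors $x_0^2(x_1^2-x_0x_2)\in V(8)$ and $x_0^4\in V(12)$ restrict on the chart to $x$ and $1$. By equivariance, the quartics in $V(8)$ and $V(12)$ have the form
\[
\xi_2(w)x+(\text{terms of weight}\ge3),\qquad \xi_3(w)+(\text{terms of weight}\ge2),
\]
and this identifies $V(8)\oplus V(12)\subset S_4$ with $V_u$. We may now define three families of quartics, depending on $\xi\in V_\bu$ and on scalars $s,a$:
\begin{equation}\label{eq:families}
f_u:=\delta+s^2\xi_2+s^3\xi_3,\qquad f_h:=q_1^2-s\xi_1,\qquad f_c:=q_a^2-sg_\xi .
\end{equation}

\begin{proposition}\label{prp:leading}
Let $\Phi$ be a modular form of weight $m$. Then $s^{-m/2}I_\Phi(f_\bu)$ is a polynomial. Let $\Phi_\bu\in\CC[V_\bu]$ be its value at $s=0$ (at $a=s=0$ if $\bu=c$). Then $\Phi_\bu(\xi)=\Phi(X_\xi,\sigma_\xi)$ whenever $X_\xi$ is a $K3$ surface.
\end{proposition}
\begin{proof}
Put $s=\epsilon^2$ and $f=f_\bu$, so that $s^{-m/2}I_\Phi(f)=\Phi(X_f,\epsilon\sigma_f)$. By continuity we may assume that $\xi$ is general. It suffices to show that the period vector of $(X_f,\epsilon\sigma_f)$ tends to that of $(X_\xi,\sigma_\xi)$ as $\epsilon,a\to0$.

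For $\bu=h,c$, write $f=q^2-\epsilon^2g$, and consider the flat family
\[
q-\epsilon z=0,\qquad z^2-g=0
\]
in $\PP(1,1,1,1,2)$, with its residue form. Its central member is $(X_\xi,\sigma_\xi)$. For $\epsilon\neq0$, eliminating $z$ gives $(X_f,\pm\epsilon\sigma_f)$. This settles these two cases.

Let $\bu=u$. As $\xi$ is general, $X_\xi$ is smooth, and by~\eqref{eq:transv} so is $X_f$ for small $\epsilon\ne0$. Degenerate $\PP^3$ to $\cO_{\PP^1}(4)\oplus\cO_{\PP^1}(6)$ by the Rees construction of the above filtration. On the chart this is the substitution $(w,x,y)\mapsto(w,\epsilon^2x,\epsilon^3y)$. It multiplies the volume form by $\epsilon^5$, and it turns $f$ into
\[
\epsilon^6\bigl(x^3+\xi_2(w)x+\xi_3(w)-y^2+O(\epsilon)\bigr).
\]
The same holds on the translates of the chart. Thus the $X_f$ fit into a family, not proper, which is smooth along its central fiber $X_\xi\setminus A$. The forms $\epsilon\sigma_f$ extend to a relative $2$-form, with value $\sigma_\xi$ at $\epsilon=0$.

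Let $\Lambda_0:=\langle A,B\rangle^\perp\subset H^2(X_\xi,\ZZ)$, a unimodular lattice of signature $(2,18)$. Its classes are orthogonal to $A$, so a basis is represented by cycles in $X_\xi\setminus A$. The family is differentiably trivial near these compact cycles, and we push them into $X_f$. This embeds $\Lambda_0$ isometrically in $H^2(X_f,\ZZ)$. The image is orthogonal to the hyperplane class, because $\cO_{\PP^3}(1)$ restricts to $3B$ on the central fiber. The orthogonal complement of $\Lambda_0$ is even and unimodular of signature $(1,1)$, hence it is $U$. Therefore the primitive lattices of $X_f$ and $X_\xi$ are both identified with $\Lambda_0\oplus\ZZ v$, where $v^2=-4$.

Write $[\epsilon\sigma_f]=\alpha_\epsilon+c_\epsilon v$, with $\alpha_\epsilon\in\Lambda_0\otimes\CC$. Integrating over the cycles, we get $\alpha_\epsilon\to[\sigma_\xi]$. Period vectors are isotropic, so $4c_\epsilon^2=\alpha_\epsilon^2\to[\sigma_\xi]^2=0$.
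\end{proof}

\subsection{Partial extension of the period map}\label{ss:local}
Let $\aff_u$ and $\aff_h$ be the affine line, with coordinate $s$ of weight $1$. Let $\aff_c$ be the affine plane, with coordinates $(a,s)$ of weights $(2,4)$. Let $\tau\in\CC^*$ act on $\aff_\bu\times V_\bu$ by
\begin{equation}\label{eq:action}
(b,\xi)\mapsto(\tau\cdot b,\tau^{-1}\cdot\xi).
\end{equation}
This leaves $f_u$ and $f_h$ unchanged, and it changes $f_c$ by the substitution $x_3\mapsto\tau x_3$. The variety
\[
Y_\bu:=\bigl(\aff_\bu\times(C_\bu\setminus\{0\})\bigr)/\CC^*
\]
contains $\gM_\bu$ as the locus $b=0$. It will be our local model along $\gM_\bu$. Embed $\cF^*$ in projective space by the modular forms $\Phi$ of weight $m$. The polynomials $s^{-m/2}I_\Phi(f_\bu)$ are $G_\bu$-invariant and have the same weight. They define the period map $Y_\bu\dra\cF^*$ of the family $f_\bu$.

\begin{corollary}\label{crl:regular}
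\begin{enumerate}
\item For $[\xi]\in\gM_\bu$ the following are equivalent: $\Phi_\bu(\xi)\ne0$ for some $\Phi$ of weight $m$; the period map of $Y_\bu$ is regular at $[\xi]$; the map $\gp_\bu$ is regular at $[\xi]$. When they hold, the two maps have the same value.
\item The values in $\cF$ taken by $\gp_\bu$ at its regular points form $H_u$, $H_h\setminus Z^2$, $Z^2\setminus Z^3$ for $\bu=u,h,c$ respectively.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The first condition implies the second, and the value is then the point with coordinates $\Phi_\bu(\xi)$. By Proposition~\ref{prp:leading} this applies whenever $X_\xi$ is a $K3$ surface, and the value is its period. So the restriction to $\gM_\bu$ is $\gp_\bu$, and the second condition implies the third. By Lemma~\ref{lmm:codim} the polynomials $\Phi_\bu$ have no common factor. Hence the rational map which they define on $V_\bu$ is not regular at any common zero, and the third condition implies the first.

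(2) These values are all taken, and the case $\bu=u$ is clear. Let $k=1$ for $\bu=h$, and $k=2$ for $\bu=c$. We must show that no value lies in $Z^{k+1}$. Locally, $Z^{k+1}$ is the zero set of one function on $Z^k$. Indeed, if $n>k$ sheets pass through a point of $\cD$, take the $(n-k)$-th elementary symmetric function of their equations, and multiply its translates by the finite stabilizer of the point. So if a value lay in $Z^{k+1}$, a hypersurface germ in $V_\bu$ would be mapped to $Z^{k+1}$. None of its points could give a $K3$ surface, contradicting Lemma~\ref{lmm:codim}.
\end{proof}

\section{The critical value $\beta=1$}\label{sec:one}
\subsection{Closed orbits and slices}
We recall two theorems of Luna on actions of a reductive group $\Gamma$.
\begin{enumerate}
\item[(L1)] Let $p$ be a point of an affine $\Gamma$-variety, fixed by a reductive subgroup $K$. If the orbit of $p$ under the centralizer of $K$ is closed, then $\Gamma p$ is closed~\cite{Lun75}.
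\item[(L2)] Let $X$ be a smooth $\Gamma$-variety with a good quotient, and let $p\in X$ have closed orbit and stabilizer $K$. Let $\Sigma$ be a $K$-module. Suppose that $\Sigma\dra X$ is $K$-equivariant and regular at $0$, sends $0$ to $p$, and identifies $T_0\Sigma$ with a complement of $T_p(\Gamma p)$. Then, over a neighborhood of $0$ in $\Sigma\gquot K$, the map $\Sigma\gquot K\to X\gquot\Gamma$ is \'etale, and $X$ pulls back to $\Gamma\times_K\Sigma$~\cite{Lun73}.
\end{enumerate}

\subsection{Blow up of the points $\upsilon$ and $\omega$}\label{ss:blow}
In the rest of this section $\bu\in\{u,h\}$. The quartics $\delta$ and $q_1^2$ are fixed by $\SL(2)$ and $\SO(4)$ respectively. These groups act irreducibly on $\CC^4$, so their centralizers in $G$ are finite, and the two orbits are closed by (L1). By~\eqref{eq:transv} and the decomposition $S_4=q_1S_2\oplus V_h$, we may apply (L2), with $\Gamma=\PGL(4)$, to $\xi\mapsto\delta+\xi_2+\xi_3$ and $\xi\mapsto q_1^2-\xi_1$. We get \'etale maps of germs
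\[
(C_u,0)\to(\gM,\upsilon),\qquad (C_h,0)\to(\gM,\omega).
\]
The map $Y_\bu\to C_\bu$, $(s,\xi)\mapsto s\cdot\xi$, is the weighted blow up of the vertex. It is the blow up of an ideal cosupported at $0$, so it induces a blow up of $\gM$. Performing both, we obtain a normal projective variety $\wt\gM$, with $\QQ$-Cartier exceptional divisors $\gM_u$ and $\gM_h$. Along $\gM_\bu$ it is \'etale locally isomorphic to $Y_\bu$.

For an invariant $I\in\CC[S_4]^G_m$, let $\nu_\bu(I)$ be the order in $s$ of $I(f_\bu)$. We claim that this is the order of vanishing of $I$ along $\gM_\bu$. We need $\CC^*$ to act freely at the general point of $C_\bu$, i.e.~we need invariants of coprime weights. On $V_u$, the quadratic invariant of $\xi_2$ and the cubic invariant of $\xi_3$ have weights $4$ and $9$. On $V_h$, take the integrals of $\xi_1^2$ and $\xi_1^3$ over the real unit sphere. Viewing the sphere as $\mathrm{SU}(2)$, both are nonzero when $\xi_1$ is the character of $V(4)$.

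\begin{proposition}\label{prp:ring}
The divisors $\gM_u,\gM_h\subset\wt\gM$ are the strict transforms of $H_u,H_h$. If $t=(1-\beta)/2$, the map $\Phi\mapsto I_\Phi$ gives an isomorphism
\[
H^0(\cF,m(\lambda+\beta\Delta))\cong\{I\in\CC[S_4]^G_m\mid \nu_u(I)\ge mt,\ \nu_h(I)\ge mt\}.
\]
In particular $\cF(1)\cong\gM$.
\end{proposition}
\begin{proof}
By Corollary~\ref{crl:regular}, the birational map $\wt\gM\dra\cF$ sends the generic point of $\gM_\bu$ to that of $H_\bu$. Both local rings are discrete valuation rings of the same field, so they are equal. It follows that $\nu_\bu(I_\Phi)-\ord_{H_\bu}(\Phi)$ is the same for all nonzero sections $\Phi$ of $m\lambda$ over $\cF\setminus Z^1$. Proposition~\ref{prp:leading}, applied to a modular form which does not vanish on $H_\bu$, shows that this number is $m/2$. Hence $\ord_{H_\bu}(\Phi)\ge-m\beta/2$ if and only if $\nu_\bu(I_\Phi)\ge mt$. Now apply Lemma~\ref{lmm:igusa}(1).
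\end{proof}

\section{The critical value $\beta=1/2$}\label{sec:half}
\subsection{Blow up of the variety of double quadrics}
The map $[q]\mapsto[q^2]$ embeds $\PP(S_2)$ in $\PP(S_4)$. Let $\mathbf D$ be its image, and let $\cP\to\PP(S_4)$ be the blow up of $\mathbf D$. Let $E$ be the exceptional divisor, $\eta$ the pull-back of the hyperplane class, and $\cL_t:=\eta-tE$.

\begin{lemma}\label{lmm:ample}
The class $\cL_t$ is ample for $0<t<1/3$.
\end{lemma}
\begin{proof}
Let primes denote derivatives along a vector of $\CC^4$. The value at a point of $\CC^4$ of
\[
8f^{5/2}\bigl(f^{1/2}\bigr)'''=4f^2f'''-6ff'f''+3(f')^3
\]
is a cubic form in $f\in S_4$. All these cubics vanish at $f\neq0$ if and only if a local branch of $f^{1/2}$ is a polynomial of degree at most $2$, i.e.~$[f]\in\mathbf D$. Their differentials at $q^2$ in the direction $g$ are the values of $4q^5(g/q)'''$. These all vanish only if $g\in qS_2$, i.e.~$g$ is tangent to $\mathbf D$. Thus the cubics cut out $\mathbf D$ as a scheme, and $3\eta-E$ is base point free. Since $\cL_t$ is ample for small $t>0$, the lemma follows by convexity.
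\end{proof}

For rational $t\in(0,1/3)$, let $\cP^{ss}(t)$ be the semistable locus of $\cL_t$, and let $\gN(t)$ be the GIT quotient. The slice $q_1^2+V_h$ is transversal to the dense orbit in $\mathbf D$, so $\nu_h(I)$ is the multiplicity of $I$ along $\mathbf D$. Hence
\begin{equation}\label{eq:sections}
H^0(\cP,m\cL_t)^G=\{I\in\CC[S_4]^G_m\mid\nu_h(I)\ge mt\}.
\end{equation}
For small $t$, the right hand sides form the ring of sections of an ample class on the blow up of $\gM$ at $\omega$. So $\gN(t)$ is that blow up.

\subsection{Variation of the quotient}
By~\cite{Tha96,DH98,Res00}, finitely many rational numbers divide $(0,1/3)$ into open intervals on which $\cP^{ss}(t)$ is constant, and $\cP^{ss}(t')\subset\cP^{ss}(t)$ for $t'$ close to $t$. Fix $t$, and let $\pi\colon\cP^{ss}(t)\to\gN(t)$ be the quotient map. A point $p\in\cP^{ss}(t)$ remains semistable for $t'$ slightly smaller (respectively larger) than $t$ if and only if the following holds:
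\begin{enumerate}
\item[($*$)] for some $n>0$ (respectively $n<0$), the bundle $\cO(nE)$ has an invariant section over a neighborhood of $\pi(p)$ which is nonzero at $p$.
\end{enumerate}
Indeed, one passes between such local sections and global invariant sections of multiples of $\cL_{t'}$ by multiplying or dividing by an invariant section of a high multiple of $\cL_t$.

Call a closed orbit in $\cP^{ss}(t)$ \emph{critical} if its stabilizer acts on the fiber of $\cO(E)$ by a character of infinite order. On a closed orbit which is not critical, $\cO(nE)$ has a nonzero invariant section for all sufficiently divisible $n\in\ZZ$. By reductivity it extends to an invariant section over an affine open subset of $\gN(t)$. The extension has no zeros on the fiber of $\pi$ containing the orbit, because its zero set is closed and invariant. Thus semistability can change only in a fiber whose closed orbit is critical.

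A point of $E$ is a pair $([q],[g])$, with $q\in S_2$ and $g\in S_4/qS_2$. Let $o:=([q_0],[x_3^4])$.

\begin{lemma}\label{lmm:critical}
The orbit of $o$ is a closed orbit in $\cP^{ss}(1/4)$. A critical orbit in $\cP^{ss}(t)$ can exist only for $t=1/4$, and then it is the orbit of $o$.
\end{lemma}
\begin{proof}
The fiber of $\cO(E)$ at $([q],[g])$ is $\Hom(\CC q^2,\CC g)$. So, up to clearing denominators, the fiber of $-\cL_t$ is spanned by
\[
e:=q^{2-2t}\otimes g^{t}.
\]
Let $\rho(\tau):=\diag(\tau,\tau,\tau,\tau^{-3})$, acting on forms by substitution. The image of $\rho$ is the centralizer of $\SO(3)$ in $G$. At the point $o$, the vector $e$ is fixed by $\SO(3)$, and its weight under $\rho$ is $2(2-2t)-12t=4-16t$. The first statement follows by applying (L1) to the affine cone over $(\cP,m\cL_{1/4})$.

Now let $p\in\cP^{ss}(t)$ have critical orbit. Then $p=([q],[g])$ lies on $E$, because $\cO(E)$ is equivariantly trivial off $E$. By semistability, the stabilizer of $p$ acts on $e$ through a finite group. Since the orbit is critical, the character $\kappa$ by which it acts on $q$ has infinite order. Hence $\det q=0$.

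Take any singular point of the quadric, and move it to $[0,0,0,1]$. Then $q$ has weight $2$ under $\rho$. If $g$ vanished at that point, all its weights would be at least $-8$. Since $2(2-2t)-8t=4-12t>0$, the vector $\rho(\tau)e$ would tend to $0$ with $\tau$, and $p$ would be unstable. So $g$ has no zeros on the singular locus of the quadric. That locus is therefore a point, and we may assume that $q=q_0$.

The stabilizer acts on the vector $(0,0,0,1)$ by a character $\mu$. It acts on $g$ by $\mu^4$, and $\kappa^3=\mu^{-2}$, as we see from the discriminant of the ternary form $q_0$. So it acts on $e$ by $\kappa^{2-2t}\kappa^{-6t}=\kappa^{2-8t}$, and this forces $t=1/4$. Lastly $\rho(\tau)p$ tends to $o$ as $\tau\to0$. The orbit of $p$ is closed in $\cP^{ss}(1/4)$, so it contains $o$.
\end{proof}

It follows that $\gN(t)$ is a fixed variety $\gN^-$ for $t<1/4$, namely the blow up of $\gM$ at $\omega$, and a fixed variety $\gN^+$ for $t>1/4$. The morphisms $\gN^\pm\to\gN(1/4)$ are isomorphisms outside $\pi(o)$.

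\subsection{The flip}
\begin{proposition}\label{prp:flip}
\begin{enumerate}
\item The fiber of $\gN^-$ over $\pi(o)$ is $\wt W_1\cong\PP^1$. The fiber of $\gN^+$ is $\gM_c$, and along it $\gN^+$ is \'etale locally isomorphic to $Y_c$, via the family $f_c$.
\item The normalized graph of $\gN^-\dra\gN^+$ is the blow up of $\wt W_1$ with weights $(2,3,4)$. Its exceptional divisor is $\wt W_1\times\gM_c$, and it maps to $\gN^\pm$ by the two projections.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The stabilizer of $o$ in $\PGL(4)$ preserves the cone and the plane $x_3=0$. So it is $K=\SO(3)\times\CC^*$, where $\CC^*$ rescales $x_3$. Let $\Sigma:=\aff_c\times V_c$, with the action~\eqref{eq:action}. The family $f_c=q_a^2-sg_\xi$ defines a $K$-equivariant map $\Sigma\dra\cP$. It is regular near $0$, it sends $(a,0,\xi)$ to $([q_a],[g_\xi])$, and $E$ pulls back to the divisor of $s$.

We check that $\Sigma$ is a slice at $o$. The coordinate $s$ gives the direction normal to $E$. The coordinate $a$ gives the direction in $\PP(S_2)$ normal to the orbit of $[q_0]$. The tangent space to the fiber $\PP(S_4/q_0S_2)$ at $[x_3^4]$ is spanned by the $\xi_ix_3^{4-i}$, with $\xi_i$ harmonic of degree $i=1,\dots,4$. The terms with $i=1$ are tangent to the orbit (translate $x_3$), and the others give $V_c$. So $\Sigma$ and the orbit span $T_o\cP$. Their dimensions $23$ and $11$ add up to $\dim\cP=34$, and (L2) applies.

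The criterion ($*$) is compatible with \'etale base change on $\gN(1/4)$. On $\Sigma$, the invariant sections of $\cO(nE)$ are the $\varphi/s^n$, where $\varphi$ is a function of weight $4n$ on $\aff_c\times C_c$. The weights are positive on $\aff_c$ and negative on $C_c$. Hence, \'etale locally at $\pi(o)$, the diagram $\gN^-\to\gN(1/4)\leftarrow\gN^+$ is
\begin{equation}\label{eq:model}
\bigl((\aff_c\setminus\{0\})\times C_c\bigr)/\CC^*\ \longrightarrow\ (\aff_c\times C_c)\gquot\CC^*\ \longleftarrow\ \bigl(\aff_c\times(C_c\setminus\{0\})\bigr)/\CC^*=Y_c .
\end{equation}
The fibers over the origin are $\{\xi=0\}=\PP(2,4)\cong\PP^1$ and $\{b=0\}=\gM_c$. The first one parametrizes the quartics $q_a^2-sx_3^4=q_{a+\sqrt s}\,q_{a-\sqrt s}$, so it is $\wt W_1$.

(2) Let $\wh Y$ be the quotient of $(\aff_c\setminus\{0\})\times(C_c\setminus\{0\})\times\aff^1$ by the action of $(\CC^*)^2$ given by
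\[
(b,\xi,r)\mapsto\bigl(\tau_1\cdot b,\ \tau_2\cdot\xi,\ r/(\tau_1\tau_2)\bigr).
\]
It maps to the two ends of~\eqref{eq:model} by $(b,r\cdot\xi)$ and $(r\cdot b,\xi)$. Dividing first by $\tau_2$, we see that the first map is the blow up of $\{\xi=0\}$ with weights $(2,3,4)$. The exceptional divisor $\{r=0\}$ is $\PP(2,4)\times\gM_c$, and the two maps restrict to the projections. So $\wh Y$ is normal, and its map to the graph is proper, injective and birational. Thus it is the normalized graph. Graphs and normalizations commute with \'etale base change.
\end{proof}

\section{Identification of the models $\cF(\beta)$}\label{sec:ident}
The curve $W_1$ does not contain $\upsilon$, because $\delta$ is irreducible and has closed orbit, while products of two quadrics form a closed invariant set. So every $\gN(t)$ contains a neighborhood of $\upsilon$ in $\gM$. Let $\gM(t)\to\gN(t)$ be the blow up of $\upsilon$ defined in \S\ref{ss:blow}, and write $E_\upsilon$ for its exceptional divisor $\gM_u$. Then $\gM(t)=\wt\gM$ for $t<1/4$. We let $\gM':=\gM(t)$ for $t>1/4$.

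\begin{proposition}\label{prp:ident}
Let $t\in(0,1/3)$ be rational, and $\beta=1-2t$. Then $R(\cF,\lambda+\beta\Delta)$ is finitely generated, and $\cF(\beta)\cong\gM(t)$.
\end{proposition}
\begin{proof}
We also write $\cL_t$ for the induced ample class on $\gN(t)$, and for its pull-back to $\gM(t)$. By~\eqref{eq:sections} and Proposition~\ref{prp:ring},
\[
H^0(\gM(t),m(\cL_t-tE_\upsilon))=H^0(\cF,m(\lambda+\beta\Delta)).
\]
So it suffices to show that $\cL_t-tE_\upsilon$ is ample.

By Proposition~\ref{prp:leading}, modular forms of weight $m$ give sections of $m(\cL_t-\frac12E_\upsilon)$. These have no common zero on $E_\upsilon$, by Lemma~\ref{lmm:igusa}(2) and Corollary~\ref{crl:regular}(1). So $\cL_t-\frac12E_\upsilon$ has nonnegative degree on every curve which meets $E_\upsilon$. On any other curve it has the same degree as $\cL_t$. Hence it is nef. Since $\cL_t-\epsilon E_\upsilon$ is ample for small $\epsilon>0$, and $\epsilon<t<1/2$, the class $\cL_t-tE_\upsilon$ is ample.
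\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prp:ring}, \ref{prp:flip} and~\ref{prp:ident} give finite generation and Items~(1)--(3), except for the statement that $\gM_c$ is the strict transform of $Z^2$.

Regularity of a rational map can be checked \'etale locally. So Item~(4) for $\wt\gM$ and $\gM'$ follows from Corollary~\ref{crl:regular}(1) and Lemma~\ref{lmm:igusa}(2). The period map of $\wh\gM$ factors through $\gM'$, so it is regular at $(w,[\xi])$ if $\gp_c$ is regular at $[\xi]$. The converse holds because its restriction to $\{w\}\times\gM_c$ is $\gp_c$.

Next, the period maps of $\wt\gM$ and $\gM'$ contract no divisor. We know this for the two exceptional divisors. Any other prime divisor comes from an invariant hypersurface in $\PP(S_4)$, because $\CC[S_4]^G$ is factorial. The general point of that hypersurface gives a $K3$ surface, by Lemma~\ref{lmm:codim}. On such quartics the fibers of the period map are orbits, so the image has dimension at least $33-15=18$. Now the exceptional locus of a birational morphism to a normal $\QQ$-factorial variety has pure codimension $1$~\cite[1.40]{Deb01}. Hence each of the two period maps is an open immersion on the set where it is regular with values in $\cF$.

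By Corollary~\ref{crl:regular}, the intersection of that set with $\gM_\bu$ is mapped isomorphically onto $H_u$, $H_h\setminus Z^2$ or $Z^2\setminus Z^3$. It contains $\gM^I_\bu$, which has the same image, so it is equal to $\gM_\bu^I$. This proves Item~(5), and shows that $\gM_c$ is the strict transform of $Z^2$.
\end{proof}

\begin{remark}
We compare our conventions with those of~\cite[\S5]{LO18}. The weights $(4,6)$ used there at $\upsilon$ give the same blow up as $(2,3)$. The center at $\omega$ is called the reduced point there, but the space used in the proofs is Kirwan's quotient $\gN^-$. The extra involution in the definition of $\gM_c$ is the action of $-1\in\CC^*$, and our $\gM'$ is denoted $\gM_{1/2}$. Along $W_1\setminus\{\omega\}$, the normal coordinates used there are the $-s\xi_i$. This accounts for the automorphisms $\varphi_{a,b}$ of $\gM_c$ which appear in that paper and not in ours.
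\end{remark}

\begin{remark}
We did not need to know that $\xi$ is stable when $X_\xi$ is a $K3$ surface, but this is immediate. If $\xi$ is not stable, the numerical criterion gives local coordinates with weights $r_1,r_2\ge0$, not both zero, in which the branch curve has weighted multiplicity at least $2(r_1+r_2)$. This is impossible for a curve with simple singularities.
\end{remark}

\end{document}
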